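\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Qbar{\overline{\Q}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Slope Parity]{A short proof of the slope parity theorem for Modular
Endomorphism Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, away from the level, the parity of the normalized
slope decides where the endomorphism algebra attached to a non-CM form
ramifies. The proof identifies the commutant of the algebra on one explicit
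module.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the crossed product algebra $X$ built from the extra twists
of a primitive cusp form $f$ without complex multiplication. Its center is a
subfield $F$ of the Hecke field $E$. Ribet \cite{Ribet80} and Momose
\cite{Momose81} identified $X$ with the endomorphism algebra of the abelian
variety of $f$ in weight 2, and the analogue for motives of higher weight is due
to Brown and Ghate \cite{BrG03} and to Ghate, Gonz\'alez-Jim\'enez and Quer
\cite{GGQ05}.

The main theorem of \cite{GGQ05}, which extends a result of \cite{BrG03}, says
that at a place of $F$ prime to the level the parity of the normalized slope
decides whether $X$ splits. It has an exceptional case, and it excludes the
places above 2 unless $F=\Q$. The proof writes $X$ as a product of symbols,
following Quer \cite{Quer98}, and evaluates these using a chain of auxiliary
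primes.

Banerjee and Ghate \cite{BG13} removed both restrictions, and theirs is the
simplest earlier proof known to us (the method is also summarized in
\cite[Section 2]{BM17}). It uses a map $\alpha:\Gal(\Qbar/\Q)\to E^\times$ with
$\alpha(\Frob_p)\equiv a_p$ modulo $F^\times$. Results of Ribet
\cite{Ribet81}, \cite{Ribet92} replace the cocycle defining $X$ by the
cohomologous cocycle $\alpha(g)\alpha(h)/\alpha(gh)$, and a further lemma
\cite[Lemma 9]{BG13} computes the local invariant of a cocycle of this shape.

Here we prove the unrestricted theorem directly from the generators and
relations of $X$. For a suitable unramified extension $L$ of $F_v$, Gauss sums
make $X$ act on $E\otimes_F L$. A one-line calculation shows that this action
commutes with Frobenius multiplied by a power of $a_p$. A dimension count then
shows that the commutant is a cyclic algebra, and the theorem can be read off.
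There is no map $\alpha$, no comparison of cohomology classes and no computation
of invariants or symbols. The prime 2 needs no separate treatment.

Only the proof is new, and its ingredients have precedents. Our operators imitate
the twisting operators of \cite{Ribet80} and \cite{Momose81}, with Gauss sums
taken in a tensor product as in \cite[Section 6]{Deligne79}. Chi \cite{Chi87}
studied these algebras as twists of matrix algebras. Splitting an algebra by
counting the dimension of a module is a device used by Ribet \cite{Ribet81},
\cite{Ribet92}. Our module is an elementary substitute for the crystal used in
\cite{BrG03} and \cite[Section 5]{GGQ05}. No result of these papers is needed in
the proof.

We close with an example in which the slope is infinite.

\section{Statement of results}
\label{statements}

Fix a primitive non-CM cusp form $f=\sum a_nq^n$ of weight $k\geq2$, level $N$
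and nebentypus $\eps$, and put $E=\Q(a_n:n\geq1)\subset\C$. Let $\Gamma$ consist
of those $\gamma\in\Aut(E)$ for which some primitive $E$-valued Dirichlet
character $\chi_\gamma$ satisfies $\gamma(a_p)=\chi_\gamma(p)a_p$ for almost all
primes $p$. The non-CM hypothesis makes $\chi_\gamma$ unique. Applying two
automorphisms in succession then shows that $\Gamma$ is a group and that
\begin{equation}
  \label{chi-cocycle}
  \chi_{\gamma\delta}=\chi_\gamma\cdot\chi_\delta^{\gamma},
  \qquad\text{where } \chi^\gamma=\gamma\circ\chi.
\end{equation}
Let $F$ be the fixed field of $\Gamma$. Writing $G(\chi)$ for the Gauss sum of a
primitive character, put
\begin{equation}
  \label{c}
  c(\gamma,\delta)=
  \frac{G(\chi_\gamma^{-1})\,G(\chi_\delta^{-\gamma})}{G(\chi_{\gamma\delta}^{-1})}.
\end{equation}
This is a 2-cocycle with values in $E^\times$. The algebra $X$ is the
corresponding crossed product $\bigoplus_{\gamma\in\Gamma}E\,x_\gamma$, with
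multiplication
\begin{equation}
  \label{relations}
  x_\gamma\,\xi=\gamma(\xi)\,x_\gamma\quad(\xi\in E),\qquad
  x_\gamma\,x_\delta=c(\gamma,\delta)\,x_{\gamma\delta}.
\end{equation}
As in \cite[Theorem 2.2]{GGQ05}, the results below are statements about this
algebra. Its motivic interpretation is not used.

Let $p\nmid N$ be a prime, let $v$ be a place of $F$ above $p$, and write
$X_v=X\otimes_FF_v$. We normalize the valuation by $v(p)=1$ and let $w$ be any
extension of it to $E$. The number $a_p^2\eps(p)^{-1}$ lies in $F$ (see
Lemma~\ref{twists}). When it is non-zero, the normalized slope is the integer
\begin{equation}
  \label{m}
  m_v=[F_v:\Q_p]\cdot v(a_p^2\eps(p)^{-1})=2\,[F_v:\Q_p]\cdot w(a_p).
\end{equation}

The exceptional case of \cite{GGQ05} involves the following fields. For
$\tau\in\Gal(\Qbar/F)$ with image $\gamma\in\Gamma$, the formula
\begin{equation}
  \label{psi}
  \psi_\tau(t)=\chi_\gamma(t)\,\sqrt{\eps(t)}\big/\tau\big(\sqrt{\eps(t)}\big),
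  \qquad (t,N)=1,
\end{equation}
is independent of the choice of square root and defines a Dirichlet character of
order at most 2. The fields corresponding to the non-trivial $\psi_\tau$ are
called the quadratic fields cut out by the extra twists.

\begin{thm}
  \label{parity}
  Let $p$ be any prime with $p\nmid N$ and $a_p\neq0$, and let $v$ be a place of
  $F$ above $p$.
  \begin{enumerate}
    \item $X_v$ is a matrix algebra over $F_v$ if and only if $m_v$ is even.
    \item If $p$ splits in every quadratic field cut out by the extra twists,
          then $m_v$ is even, and so $X_v$ is a matrix algebra over $F_v$.
  \end{enumerate}
\end{thm}

This contains Theorem 2.2 of \cite{GGQ05} and its refinement, Theorem 4.3 there.
The proof uses $a_p$ only through the way $\Gamma$ acts on it. We therefore
prove the following statement, which also applies when $a_p=0$.

\begin{thm}
  \label{general}
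  Let $p\nmid N$ and let $v$ be a place of $F$ above $p$. Suppose that
  $a\in E^\times$ satisfies
  \begin{equation}
    \label{eigen}
    \gamma(a)=\chi_\gamma(p)\,a\qquad\text{for all }\gamma\in\Gamma.
  \end{equation}
  Then $X_v$ is a matrix algebra over $F_v$ if and only if
  $[F_v:\Q_p]\cdot w(a)\in\Z$.
\end{thm}

\section{Crossed Product Structure}

This section records two basic facts about the data defining $X$. Let
$D_\gamma$ be the conductor of $\chi_\gamma$, and let $D$ be the least common
multiple of the $D_\gamma$. The first fact is standard background for all the
proofs mentioned above (cf.\ \cite[Section 3]{Ribet80}).

\begin{lemma}
  \label{twists}
  If $p\nmid N$, then $p\nmid D$, and for all $\gamma\in\Gamma$ we have
  $\gamma(a_p)=\chi_\gamma(p)a_p$ and
  $\gamma(\eps(p))=\chi_\gamma(p)^2\eps(p)$.
\end{lemma}

\begin{proof}
Choose a finite place $\lambda\nmid p$ of $E$. Deligne attaches to $f$ a
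semisimple representation $\rho:\Gal(\Qbar/\Q)\to\GL_2(E_\lambda)$ which, at each
prime $\ell$ prime to $N\lambda$, is unramified with Frobenius trace $a_\ell$ and
determinant $\eps(\ell)\ell^{k-1}$ \cite[Th\'eor\`eme 6.1]{DS74}. Let $\rho'$ be
the representation attached to the conjugate form $\sum\gamma(a_n)q^n$, which has
level $N$ and nebentypus $\eps^\gamma$. The semisimple representations $\rho'$
and $\rho\otimes\chi_\gamma$ have the same trace at almost all Frobenius
elements, so they are isomorphic \cite[Lemme 3.2]{DS74}. Since $\rho$ and $\rho'$
are unramified at $p$, so is $\chi_\gamma$. Now compare traces and determinants
at $\Frob_p$.
\end{proof}

The second fact is that (\ref{c}) remains true when the values of the characters
are kept separate from the additive roots of unity. Put
$\zeta_m=\exp(2\pi i/m)$ and $K=\Q(\zeta_D)$. For $t\in(\Z/D)^\times$ let
$\sigma_t$ be the automorphism $\zeta_D\mapsto\zeta_D^t$ of $K$. On the
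$E$-algebra $E\otimes_\Q K$ we let $\Gamma$ act through the first factor and the
$\sigma_t$ through the second. Set
\begin{equation}
  g_\gamma=\sum_{u\in(\Z/D_\gamma)^\times}
           \chi_\gamma(u)^{-1}\otimes\zeta_{D_\gamma}^{\,u}
  \ \in\ E\otimes_\Q K.
\end{equation}
In particular $g_1=1$.

\begin{lemma}
  \label{gauss}
  We have $\sigma_t(g_\gamma)=\chi_\gamma(t)\,g_\gamma$ and
  $g_\gamma\,\gamma(g_\delta)=c(\gamma,\delta)\,g_{\gamma\delta}$.
\end{lemma}

\begin{proof}
The first identity is the substitution $u\mapsto t^{-1}u$. Together with
(\ref{chi-cocycle}), it shows that $g_\gamma\,\gamma(g_\delta)$ and
$g_{\gamma\delta}$ both lie in the $\chi_{\gamma\delta}$-eigenspace of
$\Gal(K/\Q)$. By the normal basis theorem this eigenspace is a line over $E$. The
multiplication map $E\otimes_\Q K\to\C$ is $E$-linear, and it sends the two
elements to the numerator and the denominator of (\ref{c}), which are non-zero.
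So their ratio is $c(\gamma,\delta)$.
\end{proof}

\section{Ramification and Slopes}

We need two textbook facts about algebras.
\begin{enumerate}
  \item[(A)] A crossed product for a Galois extension of degree $n$ is central
  simple of dimension $n^2$. Central simple algebras are stable under extension
  of scalars and under tensor product. If the tensor product of two of them is a
  matrix algebra and one factor is a matrix algebra, then so is the other
  \cite[Sections 7, 28, 29]{Reiner75}.
  \item[(B)] Let $L/F_v$ be unramified of degree $r$ with Frobenius $\sigma$, and
  let $z\in F_v^\times$. The cyclic algebra $(L/F_v,\sigma,z)$ is the crossed
  product generated by $L$ and an element $\phi$, with
  $\phi\,l=\sigma(l)\,\phi$ for $l\in L$ and $\phi^r=z$. It is a matrix algebra
  over $F_v$ exactly when $z$ is a norm from $L$, that is, when $r$ divides
  $\ord_v(z)$ \cite[Theorems 30.4 and 14.1]{Reiner75}. Here $\ord_v$ is the
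  valuation of $F_v$ with value group $\Z$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $d$ and $e$ be the residue degree and the ramification index of $F_v/\Q_p$.
Put $r=|(\Z/D)^\times|$ and $b=a^d$. Then $\gamma(b)=\chi_\gamma(p^d)\,b$ by
(\ref{eigen}), and hence $b^r\in F^\times$.

Let $L/F_v$ be the unramified extension of degree $r$, with Frobenius $\sigma$.
Since $p\nmid D$, we have $D\mid p^{dr}-1$, so there is an embedding
$K\hookrightarrow L$. Fix one; $\sigma$ then restricts to $\sigma_{p^d}$ on $K$.
Consider the commutative ring
\[
  V=E\otimes_FL,
\]
on which $\Gamma$ acts through $E$ and $\sigma$ acts through $L$. These actions
commute. Sending the $g_\gamma$ into $V$ by the natural map $E\otimes_\Q K\to V$,
we get from Lemma~\ref{gauss} the identities
\begin{equation}
  \label{two}
  \sigma(g_\gamma)=\chi_\gamma(p^d)\,g_\gamma,\qquad
  g_\gamma\,\gamma(g_\delta)=c(\gamma,\delta)\,g_{\gamma\delta}.
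\end{equation}

Let $E$ and $L$ act on $V$ by multiplication, and define operators on $V$ by
\[
  x_\gamma(y)=g_\gamma\,\gamma(y),\qquad \phi(y)=b\,\sigma(y).
\]
The operators $x_\gamma$ are $L$-linear, and they satisfy (\ref{relations}) by the
second identity in (\ref{two}). So $X_v$ acts $L$-linearly on $V$. The operator
$\phi$ is $E$-linear and satisfies $\phi\,l=\sigma(l)\,\phi$ and $\phi^r=b^r$. So
the cyclic algebra $C=(L/F_v,\sigma,b^r)$ acts $E$-linearly on $V$. The two
actions commute, because the first identity in (\ref{two}) gives
\[
  \phi(x_\gamma y)=b\,\chi_\gamma(p^d)\,g_\gamma\,\sigma\gamma(y)
  =g_\gamma\,\gamma(b)\,\gamma\sigma(y)=x_\gamma(\phi y).
\]
We obtain a homomorphism of $F_v$-algebras
\[
  X_v\otimes_{F_v}C\longrightarrow\End_{F_v}(V).
\]
Its source is simple, and both sides have dimension $[E:F]^2r^2$, so it is an
isomorphism. By (A), $X_v$ is a matrix algebra if and only if $C$ is. By (B), this
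happens if and only if
\[
  \frac{\ord_v(b^r)}{r}=e\cdot w(b)=ed\cdot w(a)=[F_v:\Q_p]\cdot w(a)
\]
is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{parity}]
By Lemma~\ref{twists} we may take $a=a_p$ in Theorem~\ref{general}. Then
$[F_v:\Q_p]\cdot w(a)=m_v/2$ by (\ref{m}), which proves (1).

For (2), put $s=a_p/\sqrt{\eps(p)}$. By Lemma~\ref{twists} and (\ref{psi}) we have
$\tau(s)=\psi_\tau(p)\,s$ for all $\tau\in\Gal(\Qbar/F)$. The hypothesis says that
every $\psi_\tau(p)$ is 1. Hence $s\in F^\times$, and $m_v=2d\cdot\ord_v(s)$ is
even.
\end{proof}

Other choices of $a$ give versions of Proposition 4.5 and Corollary 4.6 of
\cite{GGQ05}, again with no restriction at 2.

\begin{cor}
  Let $v$ be a place of $F$ above a prime $p\nmid N$, where $a_p$ may vanish.
  \begin{enumerate}
    \item Let $p^\dagger\nmid N$ be a prime with $pp^\dagger\equiv1 \bmod D$ and
          $a_{p^\dagger}\neq0$. Then $X_v$ is a matrix algebra over $F_v$ if and
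          only if $[F_v:\Q_p]\cdot v(a_{p^\dagger}^2\eps(p^\dagger)^{-1})$ is
          even.
    \item If $v$ is unramified in $E$, then $X_v$ is a matrix algebra over $F_v$.
  \end{enumerate}
\end{cor}

\begin{proof}
For (1), take $a=a_{p^\dagger}^{-1}$ in Theorem~\ref{general}. For (2), the map
$\gamma\mapsto\chi_\gamma(p)$ is a 1-cocycle by (\ref{chi-cocycle}), so Hilbert's
Theorem 90 provides an $a$ satisfying (\ref{eigen}). As $v$ is unramified in $E$,
we have $w(a)\in\frac1e\Z$, and Theorem~\ref{general} applies.
\end{proof}

\section{An Example}

Take the weight 2 form labeled $95B_{[1,3]}$ in \cite[Section 6]{GGQ05}, for which
$a_2=0$. According to the data given there, $E=\Q(i,\zeta_6)$ and $F=\Q$. The
group $\Gamma$ is generated by complex conjugation $\gamma$ and by the
automorphism $\delta$ that fixes $\zeta_6$ and sends $i$ to $-i$, and
\[
  \chi_\gamma(2)=-i\,\zeta_6^{-1},\qquad \chi_\delta(2)=-i.
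\]
The element $a=(1+i)(1+\zeta_6)$ satisfies (\ref{eigen}) for $p=2$, and
$w(a)=1/2$. By Theorem~\ref{general}, $X$ is ramified at 2, in agreement with the
table in \cite{GGQ05}.

\end{document}
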